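# Mixing of the Liouvillian and Decay of Currents in the Anderson Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the dynamics of the Anderson model is mixing on spatially homogeneous one-particle observables. This holds in every dimension, at every disorder strength and at all energies, provided the single-site distribution has a density. Every homogeneous density matrix converges weakly, without time averaging, to a function of the Hamiltonian. Every homogeneous current dies out, and the Fourier transform of the conductivity measure vanishes at infinity. Nothing is assumed about the spectral type of the Hamiltonian. We treat the singular spectrum by a commutator method whose conjugate operator is a derivative in the disorder, and the absolutely continuous spectrum by scattering off single sites.

**Keywords:** Anderson model, Liouvillian, mixing, approach to equilibrium, conductivity measure, commutator method

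## 1 Introduction

This paper concerns the long-time behaviour of independent electrons in a static random potential on $\mathbb Z^d$. There is no heat bath and no interaction, so any relaxation has to come from the disorder. Homogeneous observables and states lie in a Hilbert space on which the dynamics is generated by a *Liouvillian* $L$. The conductivity measure of linear response theory is a spectral measure of $L$.

We settle the question of whether this dynamics is mixing: $e^{itL}$ converges weakly to the projection onto the kernel of $L$. In particular, a current, once excited, tends to zero as time goes to infinity.

The main technical result is a description of the weak limit points of $e^{itL}$. It covers localized states, extended states and any singular continuous spectrum that may be present.

The result is qualitative. We obtain no rate of decay, and we do not prove that the conductivity measure has a density.

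### 1.1 A class of disordered quantum systems

**The Hamiltonian.** Let $d\ge1$ and $\ell^2=\ell^2(\mathbb Z^d)$, with canonical basis $\delta_x$ and rank-one projections $\pi_x=|\delta_x\rangle\langle\delta_x|$. For $\omega\in\mathbb R^{\mathbb Z^d}$, set

$$H_\omega=\Delta+V_\omega,\qquad (\Delta\varphi)(x)=\sum_{|y-x|=1}\varphi(y),\qquad (V_\omega\varphi)(x)=\omega_x\varphi(x).$$

This operator is selfadjoint on the domain of $V_\omega$. Our only assumption on the law $\mathbb P$ of $\omega$ is the following.

**(H)** *$\mathbb P$ is invariant and ergodic under the shifts $(\tau_z\omega)_y=\omega_{y-z}$. For every finite $\Lambda\subset\mathbb Z^d$, the conditional law of $(\omega_x)_{x\in\Lambda}$ given the other variables is absolutely continuous.*

The Anderson model, in which the $\omega_x$ are independent with a common density, satisfies (H). The density need not be bounded or have any moments. We usually omit the subscript $\omega$. The projections onto the singular and absolutely continuous subspaces of $H$ are $P_s$ and $P_{ac}$.

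**Observables and states.** Let $T_z\delta_y=\delta_{y+z}$. The homogeneous observables are the measurable, essentially bounded families of operators satisfying $A_{\tau_z\omega}=T_zA_\omega T_z^*$. They form a von Neumann algebra $\mathfrak M$ with the faithful normal trace

$$\mathcal T(A)=\mathbb E\langle\delta_0,A_\omega\delta_0\rangle .$$

By the ergodic theorem, $\mathcal T$ is the trace per unit volume. A homogeneous state of the electron gas has a one-particle density matrix $\varrho\in\mathfrak M$ with $0\le\varrho\le1$.

Let $\mathcal K$ be the completion of $\mathfrak M$ for the inner product $\langle A,B\rangle=\mathcal T(A^*B)$. The automorphisms $\alpha_t(A)=e^{itH}Ae^{-itH}$ extend to a unitary group $e^{itL}$ on $\mathcal K$. We write $\Pi$ for the orthogonal projection onto $\ker L$. See [BES, BGKS, KM] for this framework.

We use two standard facts. First, on bounded subsets of $\mathfrak M$, weak convergence in $\mathcal K$ is equivalent to weak\* convergence. The latter means convergence of $\mathbb E\,\mathrm{tr}(\Xi_\omega A_\omega)$ for every integrable family $\Xi_\omega$ of trace class operators.

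Second, let $\mathfrak M_0$ be the $*$-algebra of *local observables*, generated by the $T_z$ and the operators $e^{ikV}$, $k\in\mathbb R$. It is dense in $\mathcal K$, because trigonometric polynomials are dense in $L^2(\mathbb P)$. By Kaplansky's density theorem, every $B\in\mathfrak M$ is therefore the $\mathcal K$-limit of a bounded sequence in $\mathfrak M_0$.

For $a\in\mathfrak M_0$, the operator $a_\omega$ is a trigonometric polynomial in any finite set of the variables $\omega_x$. Changing these variables changes $a_\omega$ by an operator of finite rank.

### 1.2 A criterion for mixing

A *limit point* is an operator $W$ on $\mathcal K$ which is the weak limit of $e^{it_nL}$ for some sequence $t_n\to+\infty$. Its adjoint $W^*$ is the weak limit of $e^{-it_nL}$, and $WW^*=W^*W$. Both operators map the unit ball of $\mathfrak M$ into itself and commute with the map $A\mapsto A^*$.

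**Proposition 1.1.** *Suppose that $W^*W\mathfrak M\subset\ker L$ for every limit point $W$. Then $e^{itL}\to\Pi$ weakly as $t\to\pm\infty$.*

*Proof.* By density, $W^*W\mathcal K\subset\ker L$. If $Y\perp\ker L$, then $\|WY\|^2=\langle Y,W^*WY\rangle=0$. Since $W=1$ on $\ker L$, we get $W=\Pi$. Weak compactness gives convergence as $t\to+\infty$, and taking adjoints gives it as $t\to-\infty$. ∎

### 1.3 The commutator method

We verify the criterion by varying the potential at one or two sites.

On the singular subspace, the conjugate operator is $p=i(\partial_{\omega_x}-\kappa\,\partial_{\omega_0})$ with $\kappa>0$. It satisfies

$$i[H,p]=\pi_x-\kappa\pi_0 .$$

This commutator is not positive. On a generalized eigenfunction $\varphi_E$ with $\varphi_E(0)=1$, however, it takes the value $\varphi_E(x)^2-\kappa$. We show that the sign of this number decides whether $p$ escapes to $+\infty$ or to $-\infty$.

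A local observable changes $p$ only by a bounded amount. At late times it therefore cannot connect states for which the signs differ. It follows that its limit points commute with the functions $E\mapsto\varphi_E(x)^2$ of $H$. A dimension count shows that these functions determine $E$.

On the absolutely continuous subspace, $p$ stays bounded and we use scattering theory instead. When one site is changed, $WB$ transforms by one wave operator and $W^*B$ by the other. Hence $W^*WB$ commutes with all single-site scattering operators. From these operators we again recover the functions $\varphi_E(x)^2$.

## 2 Main results

Hypothesis (H) is assumed throughout.

**Theorem 2.1 (Limit points).** *Let $W$ be a limit point, let $B\in\mathfrak M$, and set $A=W^*WB$. For almost every $\omega$, there is a bounded Borel function $g_\omega$ such that $A_\omega=g_\omega(H_\omega)$.*

**Theorem 2.2 (Mixing).**

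1. *For all $A,B\in\mathcal K$,*
$$\lim_{t\to\pm\infty}\langle A,e^{itL}B\rangle=\langle A,\Pi B\rangle .$$
2. *The kernel of $L$ is the closure of the set of $A\in\mathfrak M$ of the form $A_\omega=g_\omega(H_\omega)$. For each such $A$, there is a nonrandom function $g$ with $AP_{ac}=g(H)P_{ac}$.*

**Corollary 2.3 (Approach to equilibrium).** *Let $\varrho\in\mathfrak M$ be a density matrix, and set $\varrho(t)=e^{-itH}\varrho\,e^{itH}$ and $\varrho_\infty=\Pi\varrho$. Then*

$$\lim_{t\to\infty}\mathcal T(A\varrho(t))=\mathcal T(A\varrho_\infty)\qquad\text{for all }A\in\mathfrak M .$$

*The limit $\varrho_\infty$ is almost surely a function of $H$. On the absolutely continuous subspace it equals $g(H)$, where the nonrandom function $g$ is fixed by the initial energy distribution:*

$$\mathcal T\big(f(H)g(H)P_{ac}\big)=\mathcal T\big(f(H)P_{ac}\,\varrho\big)\qquad\text{for all bounded Borel }f .$$

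Let $X_1$ be the first coordinate of the position, and let $v=i[H,X_1]=i[\Delta,X_1]\in\mathfrak M$ be the velocity.

**Corollary 2.4 (Decay of currents).** *We have $\Pi v=0$, and*

$$\lim_{t\to\pm\infty}\langle v,e^{itL}Y\rangle=0\qquad\text{for all }Y\in\mathcal K. \tag{1}$$

*In particular, the velocity autocorrelation tends to zero, and so does the current $\mathcal T(v\varrho(t))$ of every homogeneous state.*

*Remarks.*

1. The initial state may be far from equilibrium. One example is any translation invariant density matrix of the clean lattice. Another is $e^{ikX_1}f(H)e^{-ikX_1}$, a Fermi–Dirac state $f(H)$ after an instantaneous field pulse of arbitrary strength $k$.

2. The conductivity measure of [KLM, KM] is $\Sigma(S)=\pi\langle v,1_S(L)Y\rangle$, where $Y=i[X_1,f(H)]$, whenever $Y\in\mathcal K$. By (1), $\int e^{it\nu}\Sigma(d\nu)\to0$. By dominated convergence, the linear response $\int_{-\infty}^t\mathcal E(s)\langle v,e^{-i(t-s)L}Y\rangle\,ds$ to any integrable field $\mathcal E$ also tends to zero.

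3. At zero temperature and a general Fermi energy, [KM] define $\Sigma$ as a sum of two terms. One is an atom that vanishes if $\Pi v=0$. The other is the spectral measure of a vector orthogonal to $\ker L$. So the Fourier transform of $\Sigma$ tends to zero in this case too.

4. The average over space, or equivalently over disorder, is needed. If $H$ has pure point spectrum, then $\langle\delta_0,\varrho(t)\delta_0\rangle$ is almost periodic in each sample. Disorder is needed as well: if $V=0$, then $v\in\ker L$.

## 3 Review of previous results

The use of the Liouvillian in transport theory for random operators was developed in [BES, BGKS]. Klein, Lenoble and Müller [KLM] introduced the conductivity measure and proved a Mott-type bound at low frequency in the localized regime. Klein and Müller [KM] extended the definition to all temperatures and Fermi energies. They showed that the measure has no atom at zero in the region of complete localization, and asked whether $\Pi v=0$ for every nonzero disorder. A many-body derivation of a conductivity measure is given in [BPH].

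Bellissard and Hislop [BH] proved that the current-current correlation measure has a density at sufficiently separated energies, for strong disorder with an analytic single-site density. Combes, Germinet and Hislop [CGH] bounded this measure near the diagonal in the localized regime, and recorded its regularity off the diagonal as an open question.

Decay in time requires control of all frequencies, so it does not follow from these results. It is also stronger than the absence of atoms, which gives decay only in the Cesàro sense.

A recent preprint [O] establishes an interval of absolutely continuous spectrum for $d\ge3$ and weak uniform disorder. Building on it, Gao [G] proposes a proof of diffusion and of a finite dc conductivity in such an interval for $d=3$. That work gives much finer information than ours about the zero-frequency limit in its range of parameters. We use neither preprint. The first shows that the absolutely continuous part of our theorem is not vacuous.

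Several of our tools have earlier sources.

- The derivative in a coupling constant was used as a conjugate operator by Howland [Ho] and by Combes, Hislop and Mourre [CHM], in connection with spectral averaging. There the perturbation has a definite sign, whereas ours does not.
- Comparing squares of eigenfunctions at two energies, by splitting according to their relative sign, comes from Klopp's decorrelation estimates [K]. We replace his condition that the energies be far apart when $d\ge2$ by a dimension count, which is enough for a qualitative statement.
- Proposition 4.1 is a version of the structure theorems of Jakšić and Last [JL1, JL3]. We include a proof along their lines because we need it under (H).

## 4 Proof of Theorem 2.1: step 1

In this section we treat the singular subspace.

### 4.1 Generalized eigenfunctions

Let $\mu^{xy}(S)=\langle\delta_x,1_S(H)\delta_y\rangle$. These measures are real and symmetric in $x,y$. Set $\mu=\mu^{00}$, and let $\mu_s$ be its singular part. Define

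$$G_{xy}(z)=\langle\delta_x,(H-z)^{-1}\delta_y\rangle,\qquad K_E(x,y)=\operatorname{Im}G_{xy}(E+i0).$$

For Lebesgue-almost every $E$, the kernel $K_E$ is positive semidefinite, and $K_E(x,y)/\pi$ is the density of the absolutely continuous part of $\mu^{xy}$. Finally, set

$$\varphi_E(x)=\frac{d\mu^{x0}}{d\mu}(E),\qquad r_x(E)=\varphi_E(x)^2 .$$

**Proposition 4.1.** *The following hold almost surely.*

1. *For $\mu$-almost every $E$, the function $\varphi_E$ is a real solution of $(\Delta+V)\varphi=E\varphi$ and has no zeros.*
2. *Every vector in $\operatorname{Ran}P_s$ has the form $f(H)P_s\delta_0$ with $f\in L^2(\mu_s)$.*
3. *For Lebesgue-almost every $E$, either all entries of $K_E$ vanish or none does.*

**Proposition 4.2.** *Almost surely, the functions $r_x$, $x\in\mathbb Z^d$, generate the Borel $\sigma$-algebra of $\mathbb R$ up to $\mu$-null sets.*

These propositions are proved in Appendices A.2 and A.3.

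### 4.2 Escape of the conjugate operator

Fix $x\ne0$ and $\kappa>0$. Write $\omega=(\lambda,\omega^\circ)$ with $\lambda=(\omega_0,\omega_x)$, and let $\rho(\lambda|\omega^\circ)$ be the conditional density of $\lambda$. For fixed $\omega^\circ$ we work in

$$\mathcal H=L^2(\mathbb R^2,d\lambda;\ell^2),$$

where $H$ acts fibrewise. In the coordinates $s=\omega_x$ and $b=\omega_0+\kappa\omega_x$, we have $d\lambda=db\,ds$ and

$$H=H^\circ+b\,\pi_0+sC,\qquad C=\pi_x-\kappa\pi_0 ,$$

where $H^\circ$ does not depend on $\lambda$. Let $p=i\partial_s$, the derivative being taken at fixed $b$. This operator is diagonalized by the Fourier transform

$$\hat\psi(b,p)=(2\pi)^{-1/2}\int e^{ips}\psi(b,s)\,ds .$$

Define the projections

$$Q_+=1(r_x(H)>\kappa)P_s,\qquad Q_-=1(r_x(H)<\kappa)P_s .$$

**Theorem 4.3.** *For almost every $\omega^\circ$, the following holds. Let $\psi\in\mathcal H$ vanish wherever $\rho(\cdot|\omega^\circ)$ does, and set $\psi_t=e^{-itH}\psi$.*

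1. *If $Q_+\psi=\psi$, then $\lim_{t\to+\infty}\|1(p\le R)\psi_t\|=0$ for every $R\in\mathbb R$.*
2. *If $Q_+\psi=0$, then $\lim_{R\to\infty}\limsup_{t\to+\infty}\|1(p>R)\psi_t\|=0$.*

*Proof.* **Spectral averaging.** Appendix A.1 provides a Borel set $\mathcal R\subset\mathbb R$ and real functions $\Gamma_{00},\Gamma_{xx},\Gamma_{0x}$ on $\mathcal R$. They depend only on $\omega^\circ$, and $\Gamma_{0x}\neq0$. For every Borel function $F\ge0$,

$$\int d\lambda\int F(\lambda,E)\,d\mu_s(E)=\int_{\mathcal R}dE\int ds\;F\Big(\Big(\Gamma_{00}+\frac{\Gamma_{0x}^2}{s-\Gamma_{xx}},\,s\Big),E\Big). \tag{2}$$

Moreover, $\varphi_E(x)=\Gamma_{0x}/(s-\Gamma_{xx})$ almost everywhere for this measure.

Fix $E\in\mathcal R$, and write $u=s-\Gamma_{xx}$ and $c=\Gamma_{0x}$. On the curve appearing in (2),

$$r_x=\frac{c^2}{u^2},\qquad b=\Gamma_{00}+\kappa\Gamma_{xx}+\frac{c^2}{u}+\kappa u,\qquad \frac{db}{ds}=\kappa-r_x .$$

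Only two values of $s$ give $r_x=\kappa$. Hence $Q_++Q_-=P_s$ for almost every $\lambda$.

Two distinct values $u,u'$ give the same $b$ only if $uu'=c^2/\kappa$, and in that case $r_xr_x'=\kappa^2$. So $s\mapsto b$ is injective on each of the two branches $\{r_x>\kappa\}$ and $\{r_x<\kappa\}$.

Fix one branch. Let $J(b)$ be the set of $E\in\mathcal R$ for which $b$ is attained on this branch, at the point $s=s(b,E)$. We change variables from $s$ to $b$ in (2) and insert arbitrary functions of $b$. For each integrable $F$ supported on the branch, this gives

$$\int ds\int F\,d\mu_s=\int_{J(b)}\frac{F}{|r_x-\kappa|}\,dE\qquad\text{for almost every }b. \tag{3}$$

On the right, all functions are evaluated at $s=s(b,E)$.

**The commutator.** Let $w$ be the standard Gaussian distribution function. The operator $w(p)$ commutes with $H^\circ+b\pi_0$, and $i[s,w(p)]=w'(p)$. It preserves $\mathcal D(H^\circ)\cap\mathcal D(b)\cap\mathcal D(s)$, which is a core for $H$. Since the commutator is bounded, every $\psi\in\mathcal H$ satisfies

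$$\frac{d}{dt}\langle\psi_t,w(p)\psi_t\rangle=\langle\psi_t,w'(p)C\psi_t\rangle . \tag{4}$$

Suppose that $\psi=Q_\pm\psi$. By Proposition 4.1, $\psi(\lambda)=f(\lambda,H)P_s\delta_0$ for some Borel function $f$. By density, we may assume that $f$ is bounded, that it has bounded support, and that $r_x$ and $|r_x-\kappa|^{-1}$ are bounded on $\{f\ne0\}$.

For $y\in\{0,x\}$, the component of $\psi_t$ at $y$ is $\int e^{-itE}f\varphi_E(y)\,d\mu_s$. By (3),

$$\hat\psi_t(b,p;y)=\frac1{\sqrt{2\pi}}\int_{J(b)}e^{-itE}\,e^{ip\,s(b,E)}\,\frac{f\,\varphi_E(y)}{|r_x-\kappa|}\,dE .$$

For almost every $b$, this holds for all rational $(t,p)$, and hence for all $(t,p)$ by continuity. Plancherel's theorem in $t$ gives

$$\int|\hat\psi_t(b,p;y)|^2\,dt=\int_{J(b)}\frac{|f|^2\varphi_E(y)^2}{(r_x-\kappa)^2}\,dE .$$

The right side does not depend on $p$, and it is integrable in $b$. Since $\int w'=1$, the right side of (4) is absolutely integrable in $t$. Using $\varphi_E(0)=1$ and (3) once more, we find

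$$\int_{-\infty}^{\infty}\langle\psi_t,w'(p)C\psi_t\rangle\,dt=\int db\int_{J(b)}\frac{|f|^2}{r_x-\kappa}\,dE=\pm\|\psi\|^2 . \tag{5}$$

The quantity $\langle\psi_t,w(p)\psi_t\rangle$ always lies in $[0,\|\psi\|^2]$. By (4) and (5), its total change over all times is $\pm\|\psi\|^2$. As $t\to+\infty$, it must therefore tend to $\|\psi\|^2$ for the upper sign and to $0$ for the lower sign.

Since $w$ is increasing and $0<w<1$, this proves part 1. It also proves part 2 when $\psi=Q_-\psi$.

**Absolutely continuous states.** It remains to prove part 2 when $\psi=P_{ac}\psi$. For each $\lambda$, the difference $H-H^\circ$ has finite rank. By the Kato–Rosenblum theorem [Y], the limit

$$\xi(\lambda)=\lim_{t\to+\infty}e^{itH^\circ}e^{-itH}\psi(\lambda)$$

exists. By dominated convergence, $\|\psi_t-e^{-itH^\circ}\xi\|\to0$ in $\mathcal H$. As $H^\circ$ commutes with $p$, we obtain $\|1(p>R)\psi_t\|\to\|1(p>R)\xi\|$. This tends to zero as $R\to\infty$. ∎

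### 4.3 Limit points on the singular subspace

**Proposition 4.4.** *Let $W$ be a limit point, let $B\in\mathfrak M$, and set $A=WB$. Almost surely, $A$ commutes with $P_s$, and $AP_s=g_\omega(H)P_s$ for a bounded Borel function $g_\omega$.*

*Proof.* Fix $x$ and $\kappa$ as above, and first let $B=a\in\mathfrak M_0$. Take bounded measurable $\ell^2$-valued functions $\Psi,\Psi'$ of $\omega$ with $Q_+\Psi=\Psi$ and $Q_+\Psi'=0$. Set $\psi=\rho^{1/2}\Psi$ and $\psi'=\rho^{1/2}\Psi'$. Then

$$\mathbb E\big[\langle\Psi,\alpha_t(a)\Psi'\rangle\,\big|\,\omega^\circ\big]=\langle\psi_t,a\psi'_t\rangle_{\mathcal H}.$$

Since $a$ is a trigonometric polynomial in $\lambda$, it shifts $p$ by at most a constant $M$. Hence, for every $R$,

$$|\langle\psi_t,a\psi_t'\rangle|\le\|a\|\Big(\|\psi\|\,\|1(p>R)\psi'_t\|+\|1(p\le R+M)\psi_t\|\,\|\psi'\|\Big).$$

By Theorem 4.3, the left side tends to zero as $t\to+\infty$. Dominated convergence in $\omega^\circ$ gives $\mathbb E\langle\Psi,A\Psi'\rangle=0$. Thus $Q_+A(1-Q_+)=0$ almost surely.

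The same argument applies to $A^*=W(a^*)$, so $[A,Q_+]=0$. This relation is preserved under weak\* limits. Approximating by a bounded sequence of local observables, we obtain it for every $B\in\mathfrak M$.

Almost surely, the relation holds for all $x\ne0$ and all rational $\kappa>0$ at once. Since $r_x>0$, letting $\kappa\downarrow0$ gives $[A,P_s]=0$. By Proposition 4.2, $A$ commutes with $f(H)P_s$ for every bounded Borel $f$. By part 2 of Proposition 4.1, these operators form a maximal abelian algebra on $\operatorname{Ran}P_s$. So $AP_s$ is one of them. ∎

## 5 Proof of Theorem 2.1: step 2

Now let $A=W^*WB=WW^*B$. Proposition 4.4, applied to $W^*B$, shows that $A$ commutes with $P_{ac}$ and that $AP_s$ is a function of $H$. We turn to $AP_{ac}$.

### 5.1 Scattering off one site

Fix a site $x$. Let $\omega'$ be obtained from $\omega$ by resampling $\omega_x$ from its conditional law given the other variables. Then $\omega'$ also has law $\mathbb P$, and

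$$H':=H_{\omega'}=H+\eta\,\pi_x,\qquad\eta=\omega'_x-\omega_x .$$

The wave operators

$$\Omega_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH'}e^{-itH}P_{ac}$$

exist and are complete. The scattering operator $S=\Omega_+^*\Omega_-$ is unitary on $\operatorname{Ran}P_{ac}$.

Let $Y_x$ be the projection onto the cyclic subspace generated by $P_{ac}\delta_x$ under $H$. The formula for rank-one scattering [Y] reads

$$S=P_{ac}+(\sigma_\eta(H)-1)Y_x,\qquad \sigma_\eta(E)=\frac{1+\eta\,\overline{G_{xx}(E+i0)}}{1+\eta\,G_{xx}(E+i0)} . \tag{6}$$

**Proposition 5.1.** *For almost every pair $(\omega,\omega')$, the operator $S$ commutes with $A_\omega P_{ac}$.*

*Proof.* Let $a\in\mathfrak M_0$ and $\psi,\psi'\in\operatorname{Ran}P_{ac}$. As $t\to\pm\infty$, we have $e^{-itH'}\Omega_\pm\psi-e^{-itH}\psi\to0$, and likewise for $\psi'$. Also $(a_{\omega'}-a_\omega)e^{-itH}\psi'\to0$, because $a_{\omega'}-a_\omega$ has finite rank and $e^{-itH}\psi'\to0$ weakly. Consequently,

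$$\langle\Omega_\pm\psi,\alpha_t(a)_{\omega'}\Omega_\pm\psi'\rangle-\langle\psi,\alpha_t(a)_\omega\psi'\rangle\to0\qquad(t\to\pm\infty).$$

Let $\psi,\psi'$ be bounded measurable functions of $(\omega,\omega')$, take expectations, and put $t=\pm t_n$. Both $\omega$ and $\omega'$ have law $\mathbb P$. So, after conditioning on $\omega'$ in the first term and on $\omega$ in the second, weak\* convergence applies to each. Almost surely,

$$\Omega_+^*(Wa)_{\omega'}\Omega_+=P_{ac}(Wa)_\omega P_{ac},\qquad \Omega_-^*(W^*a)_{\omega'}\Omega_-=P_{ac}(W^*a)_\omega P_{ac}.$$

By bounded approximation, these identities hold with $a$ replaced by any element of $\mathfrak M$. Apply the first to $W^*B$ and the second to $WB$. By completeness of the wave operators,

$$\Omega_+A_\omega\Omega_+^*=P_{ac}(H')A_{\omega'}P_{ac}(H')=\Omega_-A_\omega\Omega_-^* .$$

Multiplying by $\Omega_+^*$ on the left and $\Omega_-$ on the right gives $A_\omega S=SA_\omega$ on $\operatorname{Ran}P_{ac}$. ∎

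### 5.2 The algebra generated by the scattering operators

**Proposition 5.2.** *Almost surely, $AP_{ac}=g_\omega(H)P_{ac}$ for a bounded Borel function $g_\omega$.*

*Proof.* Fix a typical $\omega$. Let $\mathfrak N$ be the von Neumann algebra of operators on $\operatorname{Ran}P_{ac}$ that commute with $A$ and $A^*$. Set $\mathcal S=\{E:K_E(0,0)>0\}$. By part 3 of Proposition 4.1, all entries of $K_E$ are nonzero for almost every $E\in\mathcal S$, and all vanish for almost every $E\notin\mathcal S$.

A unitary operator that commutes with $A$ also commutes with $A^*$. Moreover, the conditional law of $\omega'_x$ has no atoms. By Proposition 5.1, for each $x$ the algebra $\mathfrak N$ therefore contains the operators (6) for two distinct nonzero values $\eta_1,\eta_2$. On $\mathcal S$ we have $\sigma_{\eta_j}\ne1$ and

$$\frac{2i}{1-\sigma_{\eta_1}(E)}-\frac{2i}{1-\sigma_{\eta_2}(E)}=\frac{\eta_1^{-1}-\eta_2^{-1}}{K_E(x,x)} .$$

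Hence $\mathfrak N$ contains $Y_x$, which is the range projection of $S-P_{ac}$. It also contains $h(K_H(x,x))Y_x$ for every bounded Borel $h$. Here $K_H(x,x)$ means the function $E\mapsto K_E(x,x)$ of $H$.

In the spectral representation of $HP_{ac}$, the vector $P_{ac}\delta_x$ is a field $e_x(E)$ with $\langle e_x(E),e_y(E)\rangle=K_E(x,y)/\pi$. The operator $Y_x$ acts in each fibre as the projection onto $e_x(E)$. With $h_n(k)=\min(k,n)$ for $k\ge0$, it follows that

$$Y_0\,h_n(K_H(x,x))\,Y_xY_0=m_n(H)Y_0,\qquad m_n(E)=\frac{h_n(K_E(x,x))\,K_E(x,0)^2}{K_E(x,x)\,K_E(0,0)} .$$

Consider the bounded Borel functions $f$ on $\mathcal S$ with $f(H)Y_0\in\mathfrak N$. They form a unital $*$-algebra that is closed under bounded pointwise limits. Up to null sets, they are thus the bounded functions measurable for some $\sigma$-algebra. For this $\sigma$-algebra, $K_E(0,0)$ and all $m_n$ are measurable. So is

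$$\lim_{n\to\infty}\frac{m_n(E)}{K_E(0,0)}=\frac{K_E(x,0)^2}{K_E(0,0)^2}=r_x(E).$$

By Proposition 4.2, $\mathfrak N$ contains $f(H)Y_0$ for every bounded Borel $f$. These operators form a maximal abelian algebra on $\operatorname{Ran}Y_0$. Therefore $AY_0=g_0(H)Y_0$ for some bounded Borel $g_0$.

By shift invariance, the same argument at the site $x$ gives $AY_x=g_x(H)Y_x$. For bounded Borel $f$, we can now compute $\pi\langle P_{ac}\delta_x,Af(H)P_{ac}\delta_0\rangle$ in two ways:

$$\int f\,g_0\,K_E(x,0)\,dE=\int f\,g_x\,K_E(x,0)\,dE .$$

Since $K_E(x,0)\ne0$, we get $g_x=g_0$ almost everywhere on $\mathcal S$. The ranges of the $Y_x$ span $\operatorname{Ran}P_{ac}$, so $AP_{ac}=g_0(H)P_{ac}$. ∎

The projection $P_s$ is the spectral projection of $H$ on a Lebesgue-null set. Use the function from Proposition 4.4 on that set and the function from Proposition 5.2 on its complement. This proves Theorem 2.1. ∎

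## 6 Proof of Theorem 2.2 and of the corollaries

*Proof of Theorem 2.2.* Functions of $H$ are fixed by $\alpha_t$. So part 1 follows from Theorem 2.1 and Proposition 1.1.

In particular, $\Pi$ is a limit point and maps $\mathfrak M$ into itself. By Theorem 2.1, $\Pi B=\Pi^*\Pi B$ is almost surely a function of $H$ for every $B\in\mathfrak M$. Since $\Pi\mathfrak M$ is dense in $\ker L$, this gives the description of the kernel.

Let $A\in\mathfrak M$ with $A_\omega=g_\omega(H_\omega)$. For almost every $E\in\mathcal S(\omega)$,

$$g_\omega(E)=\lim_{\varepsilon\downarrow0}\frac{\langle\delta_0,A_\omega\operatorname{Im}(H_\omega-E-i\varepsilon)^{-1}\delta_0\rangle}{K_E(0,0)} .$$

Hence $\tilde g(\omega,E)=g_\omega(E)1_{\mathcal S(\omega)}(E)$ has a jointly measurable version. By part 3 of Proposition 4.1, the same formula holds with $0$ replaced by any other site. Covariance then gives $\tilde g(\tau_z\omega,E)=\tilde g(\omega,E)$ almost everywhere. By Fubini's theorem and ergodicity, $\tilde g$ coincides almost everywhere with a function $g(E)$. Thus $AP_{ac}=g(H)P_{ac}$. ∎

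*Proof of Corollary 2.3.* Apply Theorem 2.2 with $B=\varrho$. The formula for $g$ holds because $f(H)P_{ac}\in\ker L$. ∎

*Proof of Corollary 2.4.* Transposition of matrices in the basis $(\delta_x)$ is a linear, trace-preserving anti-automorphism of $\mathfrak M$ that commutes with taking adjoints. It therefore extends to a unitary operator on $\mathcal K$.

Since $H$ is real and symmetric, transposition fixes every function of $H$. By Theorem 2.2, it fixes $\ker L$ pointwise. On the other hand, it maps $v$ to $-v$. Thus $v\perp\ker L$, and (1) follows from Theorem 2.2. ∎

## A Appendix

### A.1 Green functions and spectral averaging

Each $G_{xy}$ is a linear combination of Herglotz functions. So every rational expression in these functions is of bounded type. Unless it vanishes identically, it has finite nonzero boundary values almost everywhere.

The function $G_{x0}$ does not vanish identically. Indeed, the moment of $\mu^{x0}$ of order $|x|_1$ is the number of shortest lattice paths from $0$ to $x$.

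For $x\neq0$, the resolvent identity gives

$$\begin{pmatrix}G_{00}&G_{0x}\\G_{x0}&G_{xx}\end{pmatrix}=\left[\begin{pmatrix}\omega_0&0\\0&\omega_x\end{pmatrix}-\Gamma(z)\right]^{-1}.$$

The matrix $\Gamma(z)$ is symmetric, is independent of $(\omega_0,\omega_x)$, and satisfies $\operatorname{Im}\Gamma(z)>0$ for $\operatorname{Im}z>0$. Also $\Gamma_{0x}\not\equiv0$. Set

$$q_x=\frac{\Gamma_{0x}}{\omega_x-\Gamma_{xx}},\qquad \gamma=\Gamma_{00}+\Gamma_{0x}q_x .$$

These functions do not depend on $\omega_0$, and

$$G_{00}=\frac1{\omega_0-\gamma},\qquad \frac{G_{x0}}{G_{00}}=q_x,\qquad G_{xx}-\frac{G_{x0}^2}{G_{00}}=\frac1{\omega_x-\Gamma_{xx}} . \tag{7}$$

We use two published results.

**Rank-one theory** [SW]. The measure $\mu_s$ is carried by $\{E:\gamma(E+i0)=\omega_0\}$. With the other variables fixed, $\int\mu\,d\omega_0$ is Lebesgue measure.

**Poltoratski's theorem** [P, JL2]. Let $\nu$ be a finite positive measure and $f\in L^1(\nu)$. For almost every $E$ with respect to the singular part of $\nu$,

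$$\lim_{\varepsilon\downarrow0}\ \frac{\int f(E')\,(E'-E-i\varepsilon)^{-1}\,d\nu(E')}{\int(E'-E-i\varepsilon)^{-1}\,d\nu(E')}=f(E).$$

The first result implies that a Lebesgue-null set of energies which does not depend on $\omega_0$ is $\mu$-null for almost every $\omega_0$. The second gives $\varphi_E(x)=q_x(E+i0)$ for $\mu_s$-almost every $E$.

The absolutely continuous part of $\mu$ has density $\pi^{-1}\operatorname{Im}\gamma/|\omega_0-\gamma|^2$. Its integral over $\omega_0$ is $1$ if $\operatorname{Im}\gamma(E+i0)>0$, and $0$ otherwise. Subtracting this part from Lebesgue measure, we get

$$\int d\omega_0\int F(\omega_0,E)\,d\mu_s(E)=\int_{\{\operatorname{Im}\gamma(E+i0)=0\}}F(\gamma(E+i0),E)\,dE . \tag{8}$$

To derive (2), integrate (8) over $s=\omega_x$. Let $\mathcal R$ be the set of $E$ at which $\Gamma(E+i0)$ exists, is real, and has $\Gamma_{0x}\ne0$. For $E\in\mathcal R$, the number $\gamma$ is real for all $s\ne\Gamma_{xx}$.

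For almost every $E\notin\mathcal R$, the matrix $\operatorname{Im}\Gamma$ is nonzero and positive semidefinite, and $\Gamma_{0x}\ne0$. A direct computation gives

$$\operatorname{Im}\gamma=\langle n,(\operatorname{Im}\Gamma)\,n\rangle,\qquad n=(1,q_x).$$

Since $s\mapsto q_x$ is injective, this vanishes for at most one $s$. Such energies do not contribute, and (2) follows.

### A.2 Proof of Proposition 4.1

By (H), a statement holds almost surely if it holds for Lebesgue-almost every $\omega_0$ whenever the other variables are fixed. By shift invariance, such a statement also holds with $0$ replaced by any other site.

*Part 3.* For almost every $E$, the boundary values of $\gamma$ and $q_x$ are finite and $q_x\ne0$. If $\operatorname{Im}\gamma=0$, then $K_E(0,0)=0$ for $\omega_0\ne\gamma$. If $\operatorname{Im}\gamma>0$, then

$$K_E(x,0)=\operatorname{Im}\frac{q_x}{\omega_0-\gamma}$$

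vanishes for at most one $\omega_0$. By Fubini's theorem, almost surely and for almost every $E$, the inequality $K_E(0,0)>0$ implies $K_E(x,0)\ne0$ for all $x$. The same is true at every site. Since $K_E$ is positive semidefinite, part 3 follows.

*Part 1.* The eigenvalue equation follows from

$$\sum_{|y-x|=1}d\mu^{y0}+\omega_x\,d\mu^{x0}=E\,d\mu^{x0}.$$

On the absolutely continuous part, $\varphi_E(x)=K_E(x,0)/K_E(0,0)$, which is nonzero by part 3. On the singular part, $\varphi_E(x)=q_x(E+i0)$. This is nonzero outside a Lebesgue-null set that does not depend on $\omega_0$, and hence $\mu_s$-almost everywhere.

*Part 2.* Let $\tilde\varphi=d\mu^{x0}/d\mu^{xx}$. By part 1, applied at $0$ and at $x$, the singular parts of $\mu$, $|\mu^{x0}|$ and $\mu^{xx}$ are equivalent. At almost every point for these measures, $|G_{xx}(E+i\varepsilon)|\to\infty$ as $\varepsilon\downarrow0$.

At almost every such point, the last function in (7) also has a finite limit, because it does not depend on $\omega_0$. Dividing that identity by $G_{xx}$ and applying Poltoratski's theorem gives $\varphi_E(x)\tilde\varphi(E)=1$. Hence $d\mu^{xx}_s=\varphi_E(x)^2\,d\mu_s$, and

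$$\|P_s\delta_x-\varphi_H(x)P_s\delta_0\|^2=\mu^{xx}_s(\mathbb R)-\int\varphi_E(x)^2\,d\mu_s=0 .$$

Thus every $P_s\delta_x$ lies in the cyclic subspace of $P_s\delta_0$. ∎

### A.3 Proof of Proposition 4.2

We first prove the following claim. *For almost every $\omega$, there are no real solutions $\varphi,\varphi'$ without zeros, at energies $E\ne E'$, such that $\varphi^2=\varphi'^2$ on $\mathbb Z^d$.*

Suppose such solutions exist, and write $\varphi'=\epsilon\varphi$ with $\epsilon(x)=\pm1$. Multiply the equation for $\varphi'$ at $x$ by $\epsilon(x)$, and subtract it from the equation for $\varphi$. The potential cancels:

$$(E-E')\,\varphi(x)=2\sum_{\substack{|y-x|=1\\ \epsilon(y)\ne\epsilon(x)}}\varphi(y). \tag{9}$$

Let $\Lambda$ be a cube of even side $l>4d+4$, and let $\partial\Lambda$ be its outer boundary, which has $2dl^{d-1}$ sites. Fix one of the finitely many sign patterns $\epsilon$ on $\Lambda\cup\partial\Lambda$. Call a site even or odd according to the parity of the sum of its coordinates.

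By (9), the values of $\varphi$ at the even sites of $\Lambda$ are determined by $E$, $E'$, and the values of $\varphi$ on $\partial\Lambda$ and at the odd sites of $\Lambda$. The same data then determine

$$\omega_x=E-\frac{(\Delta\varphi)(x)}{\varphi(x)},\qquad x\in\Lambda .$$

So $(\omega_x)_{x\in\Lambda}$ lies in the image of a smooth map defined on an open subset of $\mathbb R^m$, where

$$m=\tfrac12l^d+2dl^{d-1}+2<l^d .$$

This image is a Lebesgue-null subset of $\mathbb R^\Lambda$. By (H), the claim follows.

By the claim and part 1 of Proposition 4.1, the Borel map $E\mapsto(r_x(E))_{x\in\mathbb Z^d}$ is almost surely injective on a Borel set of full $\mu$-measure. By the Lusin–Souslin theorem, it is a Borel isomorphism of that set onto its image. This proves the proposition. ∎
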